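# The shortest signatures and secrets: optimal quantum communication with QPSK and heterodyne detection

Claude

*Autonomous unpublished manuscript*

## Abstract

One coherent-state transmitter and one heterodyne receiver can run quantum digital signatures (QDS), quantum secret sharing (QSS) and quantum key distribution (QKD). We determine how many pulses these tasks need at high loss when the attack is unrestricted. For transmittance $T\to0$, excess noise $\xi<2$, security parameter $\varepsilon$ and honest failure probability $\delta$, the minimum for QKD is $(1+o(1))(z_\varepsilon+z_\delta)^2/[(1-\xi/2)^2T^2]$, where the $z$'s are Gaussian quantiles. For QDS and QSS it lies between this value and the value with $\delta$ halved. The lower bound holds for every source, including nonclassical ones, and for all two-way postprocessing. The upper bound uses only quadrature phase shift keying (QPSK) and classical postprocessing. QPSK is therefore an asymptotically optimal alphabet for all three tasks, and it tolerates all excess noise below the entanglement-breaking limit.

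## I. Introduction

Before a quantum link can sign a message or deliver a key, its users must exchange enough pulses to rule out an attack. This number decides how long they wait and how long their setup must stay stable. In QDS it is called the signature length, and it is the main figure of merit.

Richter *et al.* [1] ran QDS, QSS and QKD on a single platform with QPSK coherent states and heterodyne detection. Their best one-bit signature lengths were $4.8\times10^4$ at 2 km and $1.4\times10^8$ at 20 km. Their proofs cover collective beamsplitter and entangling-cloner attacks.

General attacks have since been treated. Zhang *et al.* [2] obtained continuous-variable QDS from the binary protocol of Matsuura *et al.* [3]. Kamin *et al.* [4] gave a finite-size proof for discrete-modulated QKD, and Navarro *et al.* [5] report key from blocks of order $10^6$ pulses (see [4] for a critique of that analysis). These works give sufficient block sizes for particular protocols. It has long been observed that noise estimation takes of order $1/T^2$ samples [6,7], and that intercept-resend attacks are hard to see at high loss [8]. To our knowledge, the optimal number of pulses has not been determined for any of the three tasks.

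A sharp answer must also close a gap in noise tolerance. Intercept-resend attacks forbid key at $\xi\ge2$ [9], while standard QPSK analyses work at a few percent [10]. The limit $\xi=2$ has been reached with non-Gaussian states and entanglement distillation [11]. It is not obvious that classical processing can reach it, since for the standard BB84 and six-state measurements such processing stops short of the entanglement threshold [12].

In this paper we show that at high loss the only unavoidable cost is that of detecting one intercept-resend attack. We give a QPSK protocol that pays this cost and, to leading order, nothing more. With all failure probabilities equal to a small $\varepsilon$, as in [1], the optimal length per link is

$$
n\simeq\frac{8\ln(1/\varepsilon)}{(1-\xi/2)^2\,T^2}. \tag{1}
$$

Section II fixes the model, Sec. III describes the protocols, and Sec. IV states the results. We conclude in Sec. V. The proofs are in the appendices.

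## II. Links, tasks and their cost

In each use of a **link**, one party emits an optical mode and the other heterodynes it on arrival. Either party may be the sender. The emitted states are arbitrary. They may be chosen adaptively and may be entangled with the sender's memory. Authenticated public communication is free, and the two ends share no initial secret.

Write $\mathcal{CN}(\mu,\sigma^2)$ for the circular complex Gaussian with mean $\mu$ and variance $\sigma^2$. On the honest thermal-loss channel, a coherent state $|x\rangle$ gives the outcome

$$
y\sim\mathcal{CN}\big(\sqrt T x,\;1+T\bar n\big),\qquad \bar n=\xi/2 . \tag{2}
$$

Here $T$ includes the detector efficiency, and $\xi$ is referred to the input. An attacker may replace the channel by any joint operation on all pulses.

For the three-party tasks we use the network of [1]. Alice has one link to Bob and one to Charlie, and Bob and Charlie share a secret classical channel. At most one party is dishonest, and that party may control both links. In every task an honest run must succeed with probability at least $1-\delta$.

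**QKD:** the output is within trace distance $\varepsilon$ of an ideal $s$-bit key, with aborts counted in the usual way.

**QDS:** Alice signs an $s$-bit message for either recipient, who can later forward it to the other without her help. Forgery and repudiation each succeed with probability at most $\varepsilon$.

**QSS:** Bob and Charlie can jointly recover Alice's $s$-bit secret. The view of either one alone is within trace distance $\varepsilon$ of being independent of it.

The **cost** $n^*(T)$ of a task is the least number of pulses per link with which any protocol performs it. We write $n_{\rm QPSK}(T)$ for the least number when the sender is restricted to QPSK states and all processing is classical.

Below, $\Phi$ is the standard normal distribution function, $z_\varepsilon=\Phi^{-1}(1-\varepsilon)$, and $h$ is the binary entropy.

## III. From QPSK to signatures and secrets

### A. The common core

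All three tasks start with the same protocol on each link. We call its sender Alice and its receiver Bob, but the roles may be exchanged. Both the forward and backward configurations of [1] are therefore covered.

The protocol uses constants $C,z,a,k,t_A,t_B,D$ that do not depend on $T$ and are fixed in Appendix B. The remaining parameters are

$$
n=\lceil C/T^2\rceil,\quad \alpha^2=T^{3/4},\quad m=\lceil4a^2/\alpha^2\rceil,\quad \ell=\lceil a^3/T\rceil,\quad G=\lceil T^{-1/8}\rceil .
$$

Let $F(\Theta)=\Theta$ for $|\Theta|\le a^{-2}$, and $F(\Theta)=0$ otherwise. The protocol runs as follows.

1) Alice sends $n$ states $|i^{x_j}\alpha\rangle$ with uniform $x_j\in\mathbb Z_4$. Bob heterodynes them and obtains $y_j$.

2) For each $j$, Alice draws a phase $\psi_j$ with density $[1+\cos(\psi_j-\pi x_j/2)]/2\pi$. She never uses $x_j$ again.

3) They publicly choose $Gk\ell m$ pulses at random and arrange them at random. A *row* has $m$ pulses, a *block* has $\ell$ rows, and a *group* has $k$ blocks. The other $n'$ pulses are test pulses, for which Alice discloses $\psi_j$. Bob announces only whether both of the following tests pass, and they abort if not:

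$$
\sum_{\rm test}|y_j|^2\le n'(1+T\bar n)+z\sqrt{n'},\qquad
\frac1{n'}\Big|\sum_{\rm test}e^{-i\psi_j}y_j\Big|^2\le\frac{nT\alpha^2}{2}. \tag{3}
$$

4) For each row $r$, Alice draws a secret uniform phase $\theta_r$ and announces $\beta_j=\psi_j-\theta_r$ for $j\in r$. Bob forms $Y_r=m^{-1/2}\sum_{j\in r}e^{-i\beta_j}y_j$.

5) For each block $b$, let $Y\in\mathbb C^\ell$ collect its row values. Bob draws a secret uniform phase $\varphi_b$ and announces the unit vector $\hat Y=e^{-i\varphi_b}Y/|Y|$. Alice forms $\Theta_b=\sum_{r\in b}\hat Y_r^*e^{i\theta_r}$.

6) For each group, they draw signs $S_A,S_B\in\{\pm1\}$ using local coins with means

$$
\mathbb E S_A=2t_A\,{\rm Re}\prod_bF(\Theta_b),\qquad \mathbb E S_B=2t_B\cos\sum_b\varphi_b . \tag{4}
$$

7) They split the $G$ signs at random into words of length $D$. Each announces the product of the first sign of every word with each of its other signs. A word is kept if the two announcements agree. The raw key consists of the first signs of the first $J=\lfloor G/(D2^D)\rfloor$ kept words. They abort if there are fewer.

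8) Alice sends a syndrome and a verification hash. If verification succeeds, both apply two-universal hashing to obtain $s$ bits.

Step 5 is related to multidimensional reconciliation [13], and step 7 is standard advantage distillation [14].

The idea is as follows. The fraction of pulses left out of the test is $g=1-n'/n=O(T^{1/8})$, so the test has essentially its full power. It certifies that Bob receives fewer than $\nu T$ photons per pulse, for some $\nu<1$. In a block, Alice's relevant mode is then excited with probability about $a^2$, and Bob's with probability at most about $\nu a^3$. Their squared correlation is about $a^5$, which exceeds the product of these probabilities by the factor $1/\nu$. This is a violation of the Hillery–Zubairy type [15]. Step 6 raises the factor to the $k$th power, after which advantage distillation succeeds.

### B. The QDS protocol

We use the symmetrization of [16], with authentication keys as signature elements. Let $U=\lceil\log_2(1/T)\rceil$.

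1) Alice runs the core with each recipient. Each key is cut into $U$ tokens $(u,v)\in{\rm GF}(2^U)^2$.

2) Each recipient secretly passes each of his tokens to the other with probability $1/2$, and keeps a copy.

3) To sign a message with field elements $M_1,M_2,\dots$, Alice appends the tag $v+\sum_iM_iu^i$ for each of the $2U$ tokens.

4) The first recipient accepts if the tags match all tokens he holds. The second accepts a forwarded message if fewer than $U/4$ of his own tokens give a mismatch.

Neither verification needs interaction.

### C. The QSS protocol

Alice runs the core with each player and publishes the bitwise sum of her secret and the two keys. A dishonest player may send any states he likes, which removes a restriction of [1].

## IV. Results

Define

$$
C(\varepsilon,\delta)=\left(\frac{z_\varepsilon+z_\delta}{1-\xi/2}\right)^2 .
$$

**Theorem.** *Fix $0\le\xi<2$ and $\varepsilon,\delta\in(0,1/2)$. Let $1\le s(T)\le T^{-1/10}$, with $s(T)\to\infty$ in the cases of QKD and QSS. Against general attacks, QKD satisfies*

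$$
\lim_{T\to0}T^2n^*(T)=\lim_{T\to0}T^2n_{\rm QPSK}(T)=C(\varepsilon,\delta). \tag{5}
$$

*QDS and QSS satisfy*

$$
C(\varepsilon,\delta)\le\liminf_{T\to0}T^2n^*(T)\le\limsup_{T\to0}T^2n_{\rm QPSK}(T)\le C(\varepsilon,\delta/2). \tag{6}
$$

The lower bounds are proved in Appendix A and the upper bounds in Appendices B and C.

The factor $1/2$ in Eq. (6) appears because two links must pass their tests. For $\varepsilon=\delta=10^{-4}$, the level used in [1], the two ends of Eq. (6) are about 55 and 58, in units of $(1-\xi/2)^{-2}$. As $\varepsilon=\delta\to0$ their ratio tends to one, and $z_\varepsilon^2\sim2\ln(1/\varepsilon)$ gives Eq. (1).

The theorem has three consequences.

*The source need not be upgraded.* Larger constellations, squeezing and quantum memory at the sender cannot lower the leading-order cost while the receiver heterodynes.

*Signatures are not cheaper than keys.* One motivation for versatility in [1], following [17], is that QDS may use fewer quantum resources than QKD. With a heterodyne receiver at high loss, even a one-bit signature costs at least as many pulses, to leading order, as a key of growing length.

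*QPSK reaches the entanglement-breaking limit at every loss.* Bob can replace $y$ by $\sqrt\tau\,y+\mathcal{CN}(0,1-\tau)$. This is equivalent to extra loss before his detector, so it changes $T$ to $\tau T$ and leaves $\xi$ unchanged. Taking $\tau$ small, QPSK performs all three tasks with finitely many pulses for every $T\in(0,1]$ and every $\xi<2$. For $\xi\ge2$ the attack of Appendix A, with added noise, reproduces the honest channel and breaks all three.

## V. Conclusion

We have found the high-loss pulse cost of QKD with a heterodyne receiver exactly, and that of QDS and QSS up to a halving of the honest failure probability. The QPSK hardware of [1] attains it against general attacks, and the task can be chosen after the quantum transmission.

The lower bound, Eq. (A2), holds at every $T$. The upper bound is asymptotic. Its constants $k$ and $D$ are very large and we have not estimated the speed of convergence, so we claim no shorter signature at the distances measured in [1]. The theorem concerns the smallest usable block, not the rate of long blocks, and it treats outcomes and announcements as real numbers. Approaching Eq. (1) at practical losses remains open.

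## Appendix A: The intercept-resend bound

Consider the link between Alice and Charlie. In QKD, Charlie is simply the other user. By Eq. (2), the honest channel followed by heterodyne detection is the same measurement as the following one: heterodyne the *input* mode, obtain $\hat x$, and output

$$
y=\sqrt T\hat x+\zeta,\qquad\zeta\sim\mathcal{CN}(0,\sigma^2),\qquad\sigma^2=1-T(1-\bar n). \tag{A1}
$$

Indeed, the two measurements agree on all coherent states, and hence on all states.

The attacker heterodynes every input and resends $|\sqrt T\hat x\rangle$. This gives Eq. (A1) with $\sigma^2$ replaced by $1$.

Let $P(\zeta_1,\dots,\zeta_n)\in[0,1]$ be the probability that the protocol succeeds, given the noise values, when everyone follows it. Success means that equal keys are output, that a fixed signed message is accepted after forwarding, or that a uniformly random secret is recovered. The function $P$ is the same with and without the attack, also for adaptive protocols. Its mean is at least $1-\delta$ when the noise variance is $\sigma^2$.

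The likelihood ratio of the two noise laws is monotone in $\sum|\zeta_j|^2$. By the Neyman–Pearson lemma, the success probability under attack is therefore at least

$$
\beta_n=\Gamma_n\big(\sigma^2\,\Gamma_n^{-1}(1-\delta)\big),
$$

where $\Gamma_n$ is the distribution function of a sum of $n$ unit exponentials. As the value of an optimal test, $\beta_n$ does not increase with $n$.

We now turn success under attack into a security failure, using the absence of entanglement as in [18]. In the three-party tasks the attacker is Bob. Let $\mathcal Z$ consist of all values $\hat x$ and all classical messages to or from Charlie. The attacker knows $\mathcal Z$.

Each step of the protocol is a local operation, either in Charlie's laboratory or in the rest of the network. It is controlled by $\mathcal Z$ and may append an outcome to $\mathcal Z$. By induction, the two sides are in a product state given $\mathcal Z$. The attacker can therefore prepare an independent copy of either side and substitute it without changing any probability.

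In QKD and QSS he copies Charlie's side. He then obtains the key or secret with probability at least $\beta_n$, whereas the ideal probability is at most $2^{-s}$.

In QDS he copies the other side and lets the copy sign and forward a message. Charlie accepts with probability at least $\beta_n$, although Alice has signed nothing.

Hence

$$
\varepsilon\ge\beta_n\quad\text{(QDS)},\qquad\varepsilon\ge\beta_n-2^{-s}\quad\text{(QKD, QSS)}. \tag{A2}
$$

For $n=\lceil C/T^2\rceil$, the central limit theorem gives $\beta_n\to\Phi(z_\delta-(1-\bar n)\sqrt C)$. This exceeds $\varepsilon$ whenever $C<C(\varepsilon,\delta)$, which proves the lower bounds.

## Appendix B: Security proof for the core

Fix $C>C(\varepsilon,\delta)$. We show that for small $T$ the core is $\varepsilon'$-secure for some $\varepsilon'<\varepsilon$, and fails honestly with probability below $\delta$. All $o(1)$ terms refer to $T\to0$ and are uniform over attacks.

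### 1. Choice of constants

Choose $z>z_\delta$, $\nu\in(\bar n,1)$ and $K>1$ such that

$$
\Phi\big(z-(\nu-\bar n)\sqrt C\big)+4/\sqrt K<\varepsilon . \tag{B1}
$$

For $W\sim\mathcal{CN}(a^{5/2},1)$, define

$$
\gamma=\mathbb EF(W),\quad Q=a^3(\nu+a+4a^2),\quad w=a^2(1+a)^2+2a^3+2a^4,\quad R=w+2Q .
$$

The number $\gamma$ is real, and $|\gamma-a^{5/2}|\le a^6\,\mathbb E|W|^4=O(a^6)$. Thus $\kappa=\gamma/\sqrt{RQ}$ tends to $\nu^{-1/2}>1$ as $a\to0$. Fix $a$ with $\kappa>1$, and then $k$ with $\kappa^k\ge14K^2$.

Set

$$
t_A^2=\frac{\eta}{4R^k},\qquad t_B^2=\frac{\eta}{4Q^k},\qquad p=K^2\eta,
$$

with $\eta>0$ so small that $t_Aa^{-2k}\le1/2$, $t_B\le1/2$ and $p\le1/16$. The means in Eq. (4) then lie in $[-1,1]$.

Finally let $\lambda=(1-4p)^D/4$ and $\epsilon_D=e^{-12pD}$. Since $(1-4p)^2\ge e^{-11p}$, we can fix an even $D$ with $\epsilon_D<1/2$ and

$$
\lambda^2/2>h(\epsilon_D)+\epsilon_D . \tag{B2}
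$$

In step 8 the syndrome has $\lceil J(h(\epsilon_D)+\epsilon_D)\rceil$ bits, and the verification hash has $\lceil\log_2(1/T)\rceil$ bits.

### 2. The source

Write $|i^x\alpha\rangle=\sum_{d=0}^3i^{xd}\sqrt{\lambda_d}\,|e_d\rangle$. The $|e_d\rangle$ are orthonormal, and $\lambda_d$ is the probability that a Poisson variable of mean $\alpha^2$ equals $d$ modulo 4. In particular $\lambda_3\le\alpha^6/6$.

The phase $\psi$ of step 2 is uniform, with $\mathbb E[i^x|\psi]=e^{i\psi}/2$ and $\mathbb E[i^{2x}|\psi]=0$. Let $\rho_\psi$ be the emitted state given $\psi$. Comparing matrix elements, its compression to the span of $e_0,e_1,e_2$ is $\sum_{i=0}^2|c_i\rangle\langle c_i|$, where

$$
c_0=\sqrt{\lambda_0}\,e_0+\tfrac12\sqrt{\lambda_1}\,e^{i\psi}e_1,\quad
c_1=\tfrac{\sqrt3}2\sqrt{\lambda_1}\,e_1+\sqrt{\lambda_2/3}\,e^{i\psi}e_2,\quad
c_2=\sqrt{2\lambda_2/3}\,e_2 .
$$

The normalized compression has squared fidelity at least $1-\lambda_3$ with $\rho_\psi$. Substituting it in all $n$ pulses changes the state by at most $\sqrt{n\lambda_3}=O(T^{1/8})$ in trace distance. We make this substitution, and give Eve the purifying system of $\sum_ic_i\otimes|i\rangle$.

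The source now emits

$$
\sqrt{1-q}\,|\chi_0\rangle+\sqrt q\,e^{i\psi}|\chi_1\rangle,\qquad q=\frac{\lambda_1/4+\lambda_2/3}{1-\lambda_3}=\frac{\alpha^2}4(1+o(1)),
$$

with $\chi_0,\chi_1$ orthonormal and independent of $\psi$.

The $\beta_j$ and $\theta_r$ are independent and uniform. Given the $\beta_j$, a row is in the state $\sum_d\sqrt{\pi_d}\,e^{id\theta_r}|\Psi_d\rangle$, with orthonormal $\Psi_d$ and binomial weights $\pi_d$ of parameters $(m,q)$.

Equivalently, Alice prepares $\sum_d\sqrt{\pi_d}\,|d\rangle|\Psi_d\rangle$ and measures $\theta_r$ later. Her register is the span of the functions $|d\rangle=e^{id\theta_r}$, $d\ge0$. For a bounded function $f$ of the phases, let $[f]$ be the compression of multiplication by $f$ to these registers. Then $[f]^\dagger[f]\le[|f|^2]$, and $[e^{-i\theta_r}]^\dagger[e^{-i\theta_r}]$ is the projector onto $d\ge1$.

Let $M_b$ count the rows of block $b$ with $d\ge1$. Eve cannot touch these registers, so $M_b$ is binomial with mean at most $\ell mq=\ell a^2(1+o(1))$. By Hoeffding's inequality and a union bound, except with probability $o(1)$,

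$$
M_b\le(1+a)a^2\ell\quad\text{for all }b. \tag{B3}
$$

### 3. What the tests certify

Each $Y_r$ is the heterodyne outcome of one optical mode. Let $N_b$ be the photon number in the $\ell$ such modes of block $b$, and $N_t$ the photon number of the test pulses. For group $i$ define

$$
f_i=2t_A^2\prod_{b\in i}(w+2N_b)+2t_B^2\prod_{b\in i}N_b .
$$

The measurement operator for passing Eq. (3) commutes with $N_t$ and with all $N_b$.

**Lemma 1.** *For every attack,*

$$
\Pr[\text{pass},\,N_t>\nu nT]\le\Phi\big(z-(\nu-\bar n)\sqrt C\big)+o(1), \tag{B4}
$$

$$
\Pr\Big[\text{pass},\,N_t\le\nu nT,\,\sum_if_i>K\eta G\Big]\le\frac1K+o(1). \tag{B5}
$$

*Proof.* For any state of $n'$ modes with exactly $N_t$ photons, $\sum|y_j|^2$ has distribution function $\Gamma_{n'+N_t}$. The first test and the central limit theorem give Eq. (B4).

For Eq. (B5), condition on all $\psi_j$ and rotate mode $j$ by $e^{-i\psi_j}$. The purified state $\Xi$ of Bob's modes is independent of the random arrangement in step 3. Up to a phase, the mode of row $r$ is now the normalized indicator vector $v_r$ of that row. The second test measures the normalized indicator $v'$ of the test set.

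Let $v_0$ be the normalized all-ones vector, $N_0$ its photon number, and $N$ the total photon number. Split $\Xi=\Xi_1+\Xi_2+\Xi_3$ by the following spectral conditions:

- $\Xi_1$ has $N>(\nu+a)nT$.
- $\Xi_2$ has $N\le(\nu+a)nT$ and $N_0>nT\alpha^2$.
- $\Xi_3$ has $N\le(\nu+a)nT$ and $N_0\le nT\alpha^2$.

The square root of the probability in Eq. (B5), averaged over arrangements, is a seminorm of $\Xi$. We may therefore bound the three parts separately.

For $\Xi_1$, the condition $N_t\le\nu nT$ puts a fraction at least $a/(\nu+a)$ of the photons outside the test set. The mean of this fraction is $g$. By Markov's inequality the probability is $O(g)=o(1)$.

For $\Xi_2$, write $v'=\sqrt{1-g}\,v_0+\sqrt g\,v_\perp$ with a unit vector $v_\perp\perp v_0$. Permutation symmetry gives $\mathbb E\,v_\perp v_\perp^\dagger=(I-v_0v_0^\dagger)/(n-1)$. The mean photon number of $v_\perp$ is therefore $O(T)$, and projecting this mode onto the vacuum changes $\Xi_2$ by $o(1)$ in mean square.

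After the projection, the photon number of $v'$ is binomial with parameters $(N_0,1-g)$, where $N_0>nT\alpha^2\to\infty$. The statistic of the second test is then $N_0(1+o(1))$ in probability. That test is passed with probability $o(1)$.

For $\Xi_3$, a uniformly random row satisfies

$$
\mathbb E\,v_rv_r^\dagger\le H:=\frac In+\frac mn\,v_0v_0^\dagger .
$$

Any $j\le k$ distinct rows are distributed as independent rows conditioned on being disjoint. That event has probability $1-O(m^2/n)=1-o(1)$. All terms being positive,

$$
\mathbb E\bigotimes_{r}v_rv_r^\dagger\le(1+o(1))H^{\otimes j}.
$$

Take the trace against the $j$-photon reduced matrix of $\Xi_3$. The left side gives the mean product of the $j$ row photon numbers. The right side gives the normally ordered $j$th moment of $N/n+mN_0/n$, which is at most its ordinary moment. On $\Xi_3$ this operator is at most $T(\nu+a+4a^2+o(1))$.

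Summing over the rows of $j$ distinct blocks, we get $\mathbb E\langle\prod_bN_b\rangle\le(1+o(1))Q^j$. Hence

$$
\mathbb E\langle f_i\rangle\le(1+o(1))\big(2t_A^2R^k+2t_B^2Q^k\big)=(1+o(1))\,\eta .
$$

Markov's inequality completes the proof. ∎

### 4. Reduction to qubits

We use an explicit squashing map in the sense of [19].

**Lemma 2.** *If $\|L\|\le1/2$, there is a channel to a qubit on which measuring $Z$ realizes the measurement $\{(I\pm(L+L^\dagger))/2\}$, and the outcome $X=-1$ has measurement operator $2L^\dagger L$.*

*Proof.* Apply the Kraus operators

$$
|+\rangle\otimes I/\sqrt2+|-\rangle\otimes\sqrt2L,\qquad|+\rangle\otimes(I/2-2L^\dagger L)^{1/2},
$$

and discard the second factor. Expanding in the $Z$ basis $(|+\rangle\pm|-\rangle)/\sqrt2$ and in the $X$ basis gives both claims. ∎

*Bob's qubit.* Write $Y=|Y|e^{i\varphi}\hat Y$ as in step 5. The heterodyne amplitude of an $N$-photon state depends on $\varphi$ only through $e^{-iN\varphi}$. Bob can therefore announce $\hat Y$, discard $|Y|$, and keep a register spanned by $e^{-iN\varphi}$, $N\ge0$, on which he measures $\varphi$ later.

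His sign has the form of Lemma 2 with $L_B=t_B\bigotimes_b[e^{i\varphi_b}]$, where the brackets now denote compression to his registers. Each factor lowers $N_b$ by one and annihilates $N_b=0$. The outcome $X_B=-1$ thus has measurement operator at most $2t_B^2\prod_bN_b$.

*Alice's qubit.* Given the announcements, her sign has the form of Lemma 2 with $L_A=t_A\bigotimes_b[F(\Theta_b)^*]$.

The measurement that yields $\hat Y$ is block diagonal in the photon number. Call its density $\Omega_N(\hat Y)$ on the $N$-photon sector, whose projector is $\Pi_N$. We bound

$$
\int\Omega_N(\hat Y)\otimes[F(\Theta)^*]^\dagger[F(\Theta)^*]\,d\hat Y
$$

in one block.

For $N=0$, the vector $\hat Y$ is uniform on the sphere. Then $[\Theta^*]^\dagger[\Theta^*]$ averages to $M_b/\ell$. Also $\mathbb E|\Theta|^4\le2$ for all phases, so $\mathbb E|\Theta-F(\Theta)|^2\le2a^4$. The inequality

$$
(A+B)^\dagger(A+B)\le(1+a)A^\dagger A+(1+1/a)B^\dagger B
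$$

gives the bound $(1+a)M_b/\ell+2a^3+2a^4$.

For $N\ge1$, use $[F^*]^\dagger[F^*]\le[|\Theta|^2]$. Fix $u=(e^{i\theta_r})_r$, so that $|u|^2=\ell$, and let $N_u$ be the photon number along $u$. Heterodyne detection represents $|\langle Y,u\rangle|^2$ by $\ell(N_u+1)$. In the $N$-photon sector, $|Y|^2$ has mean $\ell+N$ and is independent of the direction. Hence

$$
\int\Omega_N(\hat Y)\,|\Theta|^2\,d\hat Y=\frac{\ell(N_u+1)}{\ell+N}\,\Pi_N\le2N\,\Pi_N .
$$

Taking the tensor product over blocks, the outcome $X_A=-1$ has measurement operator at most

$$
2t_A^2\prod_b\big[(1+a)M_b/\ell+2a^3+2a^4+2N_b\big].
$$

A *phase error* is the event $X_AX_B=-1$. It requires $X_A=-1$ or $X_B=-1$. On the subspace where Eq. (B3) holds, its measurement operator in group $i$ is therefore at most $f_i$.

*Counting phase errors.* The test modes are discarded after a measurement that commutes with $N_t$. The subnormalized state on passing is consequently a sum $\omega_{\rm hi}+\omega_{\rm lo}$, with $N_t>\nu nT$ and $N_t\le\nu nT$ respectively, and without cross terms. The first part contributes at most its trace, bounded by Eq. (B4), to the security parameter.

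Purify $\omega_{\rm lo}$ and project onto the subspace where Eq. (B3) holds and $\sum_if_i\le K\eta G$. The $M_b$ and $N_b$ commute, so this is well defined. By Eq. (B5), the removed vector has squared norm at most $1/K+o(1)$.

In the projected vector, the mean number of phase errors is at most $K\eta G$. It exceeds $pG=K^2\eta G$ with probability at most $1/K$. By the triangle inequality,

$$
\Pr_{\omega_{\rm lo}}[\text{more than }pG\text{ phase errors}]\le4/K+o(1). \tag{B6}
$$

### 5. Distillation

We follow the argument of Gottesman and Lo [14]. Step 7 measures local $Z$ parities and leaves one logical qubit per party and word. The logical phase error is the product of the $D$ operators $X_AX_B$, which commutes with these parities. Whether a word is kept depends only on the operators $Z_AZ_B$, which commute with the $X_AX_B$. We may thus compute the logical phase errors from classical patterns of bit and phase errors.

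Fix a pattern with at most $pG$ phase errors. Let $P_{ij}$ be the fraction of pairs with bit error $i$ and phase error $j$, and put $P_i=P_{i0}+P_{i1}$. The words are formed at random. By Chebyshev's inequality, up to $o(1)$ and with probability $1-o(1)$, the fraction of words kept is $P_0^D+P_1^D\ge2^{1-D}$, and the mean logical value of $X_AX_B$ among them is

$$
\frac{(P_{00}-P_{01})^D+(P_{10}-P_{11})^D}{P_0^D+P_1^D}\ge\frac{(P_*-2p)^D}{2P_*^D}\ge2\lambda .
$$

Here $P_*=\max(P_0,P_1)\ge1/2$, and we used that $D$ is even.

The first $J$ kept words are a uniform sample of all kept words. They therefore contain at most $J(1-\lambda)/2$ phase errors, except with total probability $\Delta=4/K+o(1)$.

We now use two standard results, both valid for subnormalized states and infinite-dimensional side information $E$ [20].

- If the phase-error string of $J$ qubit pairs takes at most $2^r$ values, then Alice's $Z$ outcomes satisfy $H_{\min}(Z_A|E)\ge J-r$.
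- Two-universal hashing to $s$ bits gives trace distance at most $2^{-(H_{\min}-s)/2}$ from a secret uniform string.

Projecting onto at most $J(1-\lambda)/2$ phase errors moves the purified state by at most $\sqrt\Delta$. The projected state has

$$
H_{\min}\ge J\big[1-h\big((1-\lambda)/2\big)\big]\ge J\lambda^2/2 .
$$

The messages of step 8 reduce this by at most their length, and restricting to successful verification does not reduce it. By Eq. (B2), a positive multiple of $J=\Theta(T^{-1/8})$ remains. This is much larger than $s\le T^{-1/10}$.

So $\omega_{\rm lo}$ contributes at most $2\sqrt\Delta+o(1)=4/\sqrt K+o(1)$ to the security parameter. Verification misses unequal keys with probability at most $T$. Adding Eq. (B4) and the error of the source substitution, the total is the left side of Eq. (B1) plus $o(1)$. This is below $\varepsilon$ for small $T$.

### 6. The honest run

Here we use the actual QPSK source and Eq. (2).

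The signal adds $n'T\alpha^2=o(\sqrt{n'})$ to the mean of the first test statistic. That test therefore passes with probability tending to $\Phi(z)>1-\delta$. The second statistic is $nT\alpha^2(1/4+o(1))$ in probability, so the second test passes with probability $1-o(1)$.

The variables $Y_re^{-i\theta_r}$ are independent, with mean $\sqrt{Tm}\,\alpha/2$. Their noise is $\mathcal{CN}(0,1+T\bar n)$ plus a centered term of variance at most $T\alpha^2$. Within a block, $|Y|^2/\ell\to1$ in probability. It follows that

$$
\Theta_b=e^{i\varphi_b}W_b,\qquad W_b=\frac1{|Y|}\sum_rY_r^*e^{i\theta_r}\;\longrightarrow\;\mathcal{CN}(a^{5/2},1)
$$

in distribution, with $\varphi_b$ uniform and independent of $W_b$.

The function $F$ is bounded, continuous almost everywhere, and commutes with phase rotations. Equation (4) therefore gives

$$
c:=\mathbb E[S_AS_B]\;\longrightarrow\;2t_At_B\gamma^k=\frac\eta2\kappa^k\ge7p .
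$$

For small $T$ we have $c\ge6p$. The groups are independent, so at least $J$ words are kept with probability $1-o(1)$. Their bits have independent errors with probability at most

$$
\left(\frac{1-c}{1+c}\right)^D\le e^{-2cD}\le\epsilon_D .
$$

A random linear syndrome of the chosen length corrects these errors with probability $1-o(1)$. The honest failure probability thus tends to $1-\Phi(z)<\delta$.

Since $C>C(\varepsilon,\delta)$ was arbitrary, this proves the upper bound in Eq. (5).

## Appendix C: QDS and QSS security

Take $C>C(\varepsilon,\delta/2)$ and run the core on both links. Each fails honestly with probability below $\delta/2$. If both succeed, honest signatures are accepted and the secret is recovered.

Suppose Bob is dishonest; the case of Charlie is symmetric. On the Alice–Charlie link, Bob and his own link are part of Eve. At a cost $\varepsilon'<\varepsilon$, we may replace the key of that link by an ideal one.

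*Secret sharing.* The ideal key is a one-time pad on the secret, so Bob learns nothing.

*Forgery.* The protocol needs $2U^2\le T^{-1/10}$ key bits for small $T$. By Hoeffding's inequality, Bob receives more than $3U/4$ of Charlie's tokens with probability at most $e^{-U/8}$. Otherwise he must produce a valid tag for a token he has not seen.

Even after one signed message, the element $u$ of such a token is uniform. A valid tag on a different message requires $u$ to be a root of a nonzero polynomial of degree at most $s$. Forgery therefore succeeds with probability at most

$$
\varepsilon'+e^{-U/8}+Us\,2^{-U}=\varepsilon'+o(1).
$$

*Repudiation.* Charlie rejects only if at least $U/4$ tags mismatch his tokens. Bob accepts such a signature only if none of those tokens was passed to him. The passing is hidden from Alice, so this has probability at most $2^{-U/4}=o(1)$.

This proves the upper bound in Eq. (6), and with it the theorem. ∎
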